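\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{tma}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{lema}{Lemma}
\newtheorem{step}{Step}
\newcommand{\M}{\mathcal M}

\title{A short proof that Ricci flow smooths cone points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~Ramos proved that a closed cone surface of bounded curvature is the initial condition of a
Ricci flow which is smooth for positive time, with curvature bounded below but not above, and
that this flow is unique. We give a short proof of both statements. Apart from standard
regularity theory for uniformly parabolic equations, it uses one integration by parts and one
explicit barrier, a multiple of $(|z|^2+\rho(t))^\beta$. No control on the curvature of the
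approximating metrics is needed, because the lower curvature bound of the limit flow follows
from scaling.
\end{abstract}

\maketitle

\section{Introduction}

The Ricci flow of a smooth closed surface is well understood since the work of R.~Hamilton
\cite{Ham} and B.~Chow \cite{Chow}. If the initial metric has cone points, there are several
ways to flow it. The cone points may be kept, as in the flows of H.~Yin \cite{Yin} and of
R.~Mazzeo, Y.~Rubinstein and N.~Sesum \cite{MRS}, or they may be sent to infinity, as in the
flow of G.~Giesen and P.~Topping \cite{GT}. Adapting Topping's contraction of cusps \cite{Top},
D.~Ramos \cite{Ram} showed that they may also disappear at once. The initial metric is then
attained in the following sense.

\begin{defn}[\cite{Top,Ram}]\label{def-initial}
Let $P$ be a finite subset of a smooth surface $\M$, and $g_0$ a smooth metric on
$\M\setminus P$. A smooth Ricci flow $g(t)$ on $\M$, $t\in(0,T]$, has \emph{initial condition}
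$g_0$ if $g(t)\to g_0$ in $C^\infty_{\mathrm{loc}}(\M\setminus P)$ as $t\to0$.
\end{defn}

Ramos truncates the cones while keeping the curvature bounded below, and flows the truncations
by the theory of Hamilton and Chow. He bounds these flows by Yin's flow away from the vertices,
and by a spherical cap glued to a hyperbolic cone near them. His uniqueness proof is a separate
argument in four steps, taken from \cite{Top}.

Much rougher initial data have been treated since, with heavier tools. T.~Richard \cite{Ric}
deals with Alexandrov surfaces, using curvature estimates that M.~Simon \cite{Sim} obtained by
blow-up analysis. V.~Guedj and A.~Zeriahi \cite{GZ} and E.~Di~Nezza and C.~H.~Lu \cite{DL} start
the K\"ahler--Ricci flow from currents. Topping and Yin \cite{TY2,TY3} start the flow on a
surface from any nonatomic Radon measure. Their upper bound for the conformal factor \cite{TY1}
comes from a potential, a Harnack inequality and the Brezis--Merle estimate. M.~Flaim and
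A.~Royo Abrego \cite{FR} apply that theory to surfaces of bounded integral curvature.

Our aim is a simple proof of Ramos's theorems, and we use none of the results above. As in
\cite{Top,Ram}, we approximate $g_0$ from below and pass to a limit. The simplification comes
from two observations. First, if $K[g_0]\geq-\Lambda$, then $(1+2\Lambda t)g_0$ is a
supersolution. It bounds the approximating flows away from the vertices, and together with
scaling it gives the lower curvature bound of the limit. So any cutoff of $g_0$ will do as an
approximation. Second, the obvious regularization $(|z|^2+\rho)^\beta|dz|^2$ of a cone gives a
barrier at the vertex. It is not a supersolution everywhere, but it is one at every point where
a flow lying below the cone could touch it.

Several ingredients are borrowed. The $L^1$ contraction in Lemma~\ref{lem-comp} is classical for
nonlinear diffusions (see \cite[Chapter~3]{Vaz}), and deducing uniqueness from $L^1$ convergence
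to the initial data is Richard's argument \cite{Ric}; see also \cite{TY2}. Barriers with a
time-dependent scale, and the first contact argument for them, appear in \cite{Top,Ram}. With
$\rho$ constant, our barrier is the usual smoothing of a cone in K\"ahler geometry \cite{CGP}.
Bounding a time derivative by scaling and comparison is an idea of Ph.~B\'enilan and M.~Crandall
\cite{BC}, and a similar rescaling is used for uniqueness in \cite{Top,Ram}.

Sections \ref{sec-cones} and \ref{sec-flow} fix the notation and state the two theorems.
Section~\ref{sec-comp} contains the comparison lemma and Section~\ref{sec-barrier} the barrier.
Existence is proved in Section~\ref{sec-exist} and uniqueness in Section~\ref{sec-unique}.

\section{Cone points}\label{sec-cones}

We write $D$ for the open unit disc, $z$ for its coordinate, and $r=|z|$.

\begin{defn}[\cite{Ram}]\label{def-cone}
A \emph{cone surface} consists of a surface $\M$, a finite set $P=\{p_1,\dots,p_n\}\subset\M$ and
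a smooth metric $g_0$ on $\M\setminus P$, such that each $p_i$ is the centre of a chart onto $D$,
smooth away from $p_i$, in which
$$g_0=e^{2a_i}\,r^{2\beta_i}\,|dz|^2 .$$
Here $-1<\beta_i\leq0$, and $a_i$ is bounded and continuous on $D$. The \emph{cone angle} at
$p_i$ is $2\pi(1+\beta_i)$. The surface has \emph{bounded curvature} if the Gauss curvature
$K[g_0]$ is bounded on $\M\setminus P$.
\end{defn}

These charts extend the smooth structure of $\M\setminus P$ to $\M$. From now on $\M$ is closed
and $g_0$ has bounded curvature, and we fix $\Lambda\geq0$ with $K[g_0]\geq-\Lambda$.

After restricting and rescaling the charts, we may assume that they are disjoint and defined on a
neighbourhood of $\overline D$. We call the $n$ copies of $\overline D$ the \emph{cone discs}.
Interpolating between $|dz|^2$ and $g_0$ with a cutoff function, we get a smooth metric $h$ on
$\M$ which equals $|dz|^2$ on the cone discs and is conformal to $g_0$ on $\M\setminus P$.
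Gradients, Laplacians and integrals refer to $h$. Write $g_0=v_0h$. Since $-1<\beta_i\leq0$,
$$v_0\in L^1(\M)\qquad\text{and}\qquad m:=\inf v_0>0 .$$

\section{Ricci flow on cone surfaces}\label{sec-flow}

Let $R=2K[h]$. The curvature of a conformal metric is given by $2K[vh]\,v=R-\Delta\ln v$. Hence
$g(t)=v(t)h$ solves the Ricci flow equation $\partial_tg=-2Kg$ exactly when
\begin{equation}\label{eq-flow}
\partial_t v=\Delta\ln v-R .
\end{equation}
By a \emph{solution} we mean a smooth positive solution of \eqref{eq-flow}. Note that $R=0$ on
the cone discs.

Equation \eqref{eq-flow} can be written $\partial_tv=\operatorname{div}(v^{-1}\nabla v)-R$, so it
is uniformly parabolic as long as $v$ and $1/v$ are bounded. We quote two textbook facts about
it.
\begin{enumerate}
\item[(P1)] Every smooth positive function on $\M$ is the initial value of a solution, which can
be continued for as long as $v$ and $1/v$ stay bounded.
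\item[(P2)] Let $\Omega\subset\M$ be open, and let $v_k$ be solutions on $\Omega\times[t_0,T]$
with $C^{-1}\leq v_k\leq C$ for a constant $C$. Then each derivative of $v_k$ is bounded,
independently of $k$, on compact subsets of $\Omega\times(t_0,T]$. If $v_k(t_0)$ does not depend
on $k$, the same holds on compact subsets of $\Omega\times[t_0,T]$.
\end{enumerate}
For (P1) see \cite[Chapter~15, \S\S7--9]{Tay}. Fact (P2) is the De Giorgi--Nash estimate for $v_k$
followed by the Schauder estimates for $\ln v_k$; see \cite[Chapter~III, \S10 and Chapter~IV,
\S10]{LSU}.

The following are the two main theorems of \cite{Ram}, with the lower curvature bound made
explicit.

\begin{tma}\label{thm-exist}
Let $(\M,P,g_0)$ be a closed cone surface of bounded curvature, with $K[g_0]\geq-\Lambda$ and
$\Lambda\geq0$. For some $T>0$ there is a smooth Ricci flow $g(t)$ on all of $\M$, $t\in(0,T]$,
with initial condition $g_0$. It satisfies
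$$K[g(t)]\geq-\frac{\Lambda}{1+2\Lambda t}\geq-\Lambda .$$
If some cone angle is less than $2\pi$, its curvature is unbounded above on $\M\times(0,T]$.
\end{tma}

The proviso in the last sentence is implicit in \cite{Ram}. It cannot be dropped, since
Definition~\ref{def-cone} allows a smooth metric with marked points.

\begin{tma}\label{thm-unique}
Let $0<\delta\leq T$, and let $\tilde g(t)$, $t\in(0,\delta]$, be a smooth Ricci flow on $\M$ with
initial condition $g_0$ and curvature uniformly bounded below. Then $\tilde g(t)=g(t)$ for all
$t\in(0,\delta]$.
\end{tma}

\section{Comparing flows}\label{sec-comp}

The function $V=(1+2\Lambda t)v_0$ is a supersolution of \eqref{eq-flow} on $\M\setminus P$,
because
\begin{equation}\label{eq-super}
\Delta\ln V-R=-2K[g_0]\,v_0\leq2\Lambda v_0=\partial_tV .
\end{equation}
The next lemma compares a solution with this function or with another solution. We write
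$x_+=\max\{x,0\}$.

\begin{lema}\label{lem-comp}
Let $v$ be a solution on $\M\times I$, where $I\subset[0,\infty)$ is an interval. Let $V$ be
either another solution on $\M\times I$ or the function $(1+2\Lambda t)v_0$. Then
$\int_\M(v-V)_+$ is nonincreasing in $t$.
\end{lema}

\begin{proof}
Put $f=\ln v-\ln V$. Let $\eta_j:\mathbb R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1/j,\infty)$. At each time,
$$\int_\M\eta_j(f)\,\Delta f=-\int_\M\eta_j'(f)\,|\nabla f|^2\leq0 .$$
When $V=(1+2\Lambda t)v_0$, the points $p_i$ contribute nothing to this integration by parts. If
$\beta_i<0$, then $f<0$ near $p_i$, so $\eta_j(f)$ vanishes there. If $\beta_i=0$, then $a_i$ and
$\Delta a_i=-K[g_0]e^{2a_i}$ are bounded on the punctured disc. So $a_i$ differs from the
Newtonian potential of a bounded function by a bounded harmonic function, whose singularity is
removable, and $f$ is of class $W^{2,2}$ near $p_i$.

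Letting $j\to\infty$ gives $\int_{\{f>0\}}\Delta f\leq0$. By \eqref{eq-flow} and \eqref{eq-super}
we have $\partial_t(v-V)\leq\Delta f$ on $\M\setminus P$. Hence, for $t_1<t_2$ in $I$,
\[
\Big[\int_\M(v-V)_+\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_{\{f>0\}}\partial_t(v-V)
\leq\int_{t_1}^{t_2}\!\!\int_{\{f>0\}}\Delta f\leq0 .\qedhere
\]
\end{proof}

\section{Upper barriers}\label{sec-barrier}

We now show that a smooth flow which stays below a cone is bounded at the vertex for $t>0$, by a
quantity that does not depend on the flow.

\begin{lema}\label{lem-barrier}
Let $-1<\beta<0$ and $A\geq T>0$. Let $v$ be a smooth positive solution of
$\partial_tv=\Delta\ln v$ on $\overline D\times[0,T]$ such that $v\leq Ar^{2\beta}$ for $r>0$.
Then on $\overline D\times(0,T]$,
$$v<B:=2A\,(r^2+\rho)^{\beta},\qquad\text{where}\quad
\rho=\rho(t)=\Big(\frac{(1+\beta)\,t}{A}\Big)^{\frac1{1+\beta}} .$$
In particular $v<2A\rho^\beta$, which is a constant multiple of $t^{\beta/(1+\beta)}$.
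\end{lema}

\begin{proof}
Note that $\rho\leq1$ and $A\rho'=\rho^{-\beta}$. Where $r^2\geq\rho$ we have
$B\geq2^{1+\beta}Ar^{2\beta}>v$. Where $r^2<\rho$ we have $B\geq2A(2\rho)^\beta$, which tends to
infinity as $t\to0$. Since $v$ is bounded, $v<B$ on $\overline D$ for small $t>0$.

Suppose there is a first time at which $v=B$ at some point. This point satisfies $r^2<\rho\leq1$,
so it is interior, and there
$$\partial_tB\leq\partial_tv=\Delta\ln v\leq\Delta\ln B .$$
But $\partial_tB=2\beta\rho^{-\beta}(r^2+\rho)^{\beta-1}$ and
$\Delta\ln B=4\beta\rho\,(r^2+\rho)^{-2}$, so
$$\partial_tB-\Delta\ln B
=\frac{2|\beta|\rho}{(r^2+\rho)^2}\left[\,2-\Big(1+\frac{r^2}{\rho}\Big)^{1+\beta}\right].$$
This is positive when $r^2<\rho$, a contradiction.
\end{proof}

The power of $t$ is the same as in \cite[Lemma~2]{Ram}.

\section{Proof of the existence theorem}\label{sec-exist}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
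Let $C_0=\max|R|$, and fix $T>0$ with $C_0T\leq m/2$.

\begin{step}
Construction of the flow.
\end{step}

Let $\chi_k:\M\to[0,1]$ be smooth, equal to $0$ near $P$ and to $1$ outside the discs
$\{r<1/k\}$. Let $v_k$ be the solution with
$$v_k(0)=\chi_kv_0+(1-\chi_k)m ,$$
so that $m\leq v_k(0)\leq v_0$. The maximum principle for \eqref{eq-flow} gives
$m-C_0t\leq v_k(t)\leq\max v_k(0)+C_0t$. By (P1), $v_k$ exists on $[0,T]$, and with
Lemma~\ref{lem-comp} we get
\begin{equation}\label{eq-bounds}
m/2\leq v_k(t)\leq(1+2\Lambda t)\,v_0 .
\end{equation}
Choose $\beta\in(-1,0)$ with $\beta\leq\beta_i$ for all $i$, and $A\geq T$ with
$(1+2\Lambda T)v_0\leq Ar^{2\beta}$ on every cone disc. By Lemma~\ref{lem-barrier},
$v_k\leq2A\rho(t)^\beta$ on the cone discs.

So $v_k$ and $1/v_k$ are bounded, independently of $k$, on compact subsets of
$$Q=(\M\times[0,T])\setminus(P\times\{0\}).$$
Also, on any compact subset of $\M\setminus P$ we have $v_k(0)=v_0$ for large $k$. By (P2) and the
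Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty_{\mathrm{loc}}(Q)$ to a solution $v$
with $v(0)=v_0$ on $\M\setminus P$. Since $v$ is smooth on $Q$, the Ricci flow $g(t)=v(t)h$ is
smooth on $\M$ for $t\in(0,T]$ and has initial condition $g_0$. By \eqref{eq-bounds} and dominated
convergence,
\begin{equation}\label{eq-limit}
v(t)\leq(1+2\Lambda t)\,v_0,\qquad\text{and}\qquad v(t)\to v_0\ \text{ in }L^1(\M)\text{ as }t\to0 .
\end{equation}

\begin{step}
The curvature is bounded below.
\end{step}

Fix $s\in(0,T)$ and put $\lambda=1+2\Lambda s$. The function $w(t)=\lambda^{-1}v(s+\lambda t)$ is a
solution, smooth on $\M$ down to $t=0$. By \eqref{eq-limit} we have $w(0)\leq v_0$, and therefore
$\int_\M(w-v)_+\to0$ as $t\to0$. Lemma~\ref{lem-comp} gives $w\leq v$, that is,
$$v\big(t+s(1+2\Lambda t)\big)\leq(1+2\Lambda s)\,v(t)$$
whenever $t>0$ and $t+s(1+2\Lambda t)\leq T$. The two sides agree at $s=0$. Differentiating there,
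we obtain $(1+2\Lambda t)\,\partial_tv\leq2\Lambda v$ for $0<t<T$, and by continuity for $t=T$.
Since $\partial_tv=-2K[g(t)]\,v$, this is the stated lower bound.

\begin{step}
The curvature is unbounded above if some $\beta_i$ is negative.
\end{step}

Suppose that $K[g(t)]\leq L$ for all $t\in(0,T]$, with $L\geq0$. Then $\partial_t\ln v\geq-2L$, so
$v(t)\leq e^{2LT}v(T)$. Letting $t\to0$ gives $v_0\leq e^{2LT}\max v(T)$. This is impossible,
because $v_0$ is unbounded near $p_i$.
\end{proof}

\section{Uniqueness}\label{sec-unique}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
Say $K[\tilde g(t)]\geq-L$ with $L\geq0$. For $0<s<t\leq\delta$, the Ricci flow equation gives
$$\tilde g(t)=\exp\Big(-2\int_s^tK[\tilde g(\tau)]\,d\tau\Big)\,\tilde g(s)
\leq e^{2L\delta}\,\tilde g(s).$$
Letting $s\to0$, we see that on $\M\setminus P$ the metric $\tilde g(t)$ is conformal to $g_0$ and
at most $e^{2L\delta}g_0$. By continuity it is conformal to $h$ on all of $\M$. Thus
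$\tilde g(t)=\tilde v(t)h$ for a solution $\tilde v\leq e^{2L\delta}v_0$, and dominated convergence
gives $\tilde v(t)\to v_0$ in $L^1(\M)$ as $t\to0$.

Together with \eqref{eq-limit}, this shows that $\int_\M|\tilde v-v|\to0$ as $t\to0$. By
Lemma~\ref{lem-comp}, applied to $v$ and $\tilde v$ in both orders, this integral is nonincreasing
in $t$. It is therefore zero, and $\tilde g(t)=g(t)$ on $(0,\delta]$.
\end{proof}

\end{document}
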